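\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gu}{{\mathcal G}_{\geq 1}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\allowdisplaybreaks[4]

\begin{document}

\title[Spectra of composition operators]
{Spectra of composition operators on Hardy and Bergman spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

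\begin{abstract}
We describe the spectrum of every composition operator with positive characteristic on the Hardy spaces $\mathcal H^p$, $1\leq p<\infty$, and on the Bergman spaces of Dirichlet series. Unless the symbol is a vertical translation, the essential spectrum is a closed disc centred at the origin and the rest of the spectrum consists of explicit simple eigenvalues. We compute the radius of the disc when the symbol involves finitely many primes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of the results}

For $1\leq p<\infty$, the Hardy space $\mathcal H^p$ is the completion of the Dirichlet polynomials $f(s)=\sum_n a_nn^{-s}$ for the norm given by
$$\|f\|_p^p=\lim_{T\to+\infty}\frac1{2T}\int_{-T}^T|f(it)|^pdt.$$
For $\alpha>-1$, the Bergman space $\mathcal A_\alpha$ of \cite{McC04} is defined by the norm $\big(\sum_n|a_n|^2(1+\log n)^{-1-\alpha}\big)^{1/2}$. Throughout the paper $X$ is one of these spaces and $\|\cdot\|$ is its norm. In order to treat them together, \emph{we set $\alpha=-1$ if $X=\mathcal H^p$ and $p=2$ if $X=\mathcal A_\alpha$}.

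Write $\CC_\theta=\{s:\ \re s>\theta\}$. By the theorem of Gordon and Hedenmalm \cite{GH99}, the bounded composition operators $C_\varphi f=f\circ\varphi$ on $\mathcal H^2$ are those with symbol
$$\varphi(s)=c_0s+\psi(s),\qquad \psi(s)=\sum_{n\geq1}c_nn^{-s},$$
where the characteristic $c_0$ is a non-negative integer, $\psi$ converges uniformly in $\CC_\veps$ for all $\veps>0$, and one of the following holds:
\begin{enumerate}[(a)]
\item $c_0=0$ and $\psi(\CC_0)\subset\CC_{1/2}$;
\item $c_0\geq1$, and either $\psi(\CC_0)\subset\CC_0$ or $\psi$ is a purely imaginary constant.
\end{enumerate}
We denote by $\Gu$ the class (b). It is stable under composition, and its members induce contractions on each of the spaces $X$ (see \cite{GH99}, \cite{Bay02}, \cite{Bail15}). The $k$-th iterate of $\varphi$ will be written $\varphi_k$.

After boundedness, the basic questions about $C_\varphi$ concern its compactness and its spectrum. The first one has received much attention. Counting functions characterize compactness on $\mathcal H^2$ in characteristic zero \cite{BP21}, and they give a sufficient condition \cite{Bay21} and a necessary condition \cite{Kou} in positive characteristic; see also \cite{Bay03}, \cite{BB17}, \cite{BP22}. The spectrum on $\mathcal H^2$ was found by Bayart \cite{Bay03} when a power of $C_\varphi$ is compact. This covers characteristic zero, where $C_\varphi^2$ is always compact. In positive characteristic, K\"onigs maps have been constructed in \cite{BY24}, but we know of no general description of the spectrum without compactness.

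Our main result is such a description, with no assumption on the valence or the regularity of the symbol, nor on the primes that it involves. Let $X_N$ be the subspace of those $f\in X$ with $a_n=0$ for $n<N$. It is invariant under $C_\varphi$ if $\varphi\in\Gu$, so that we may define
$$\gamma(\varphi)=\lim_{N\to+\infty}\|C_\varphi|_{X_N}\|,\qquad \rho=\rho_X(\varphi)=\lim_{k\to+\infty}\gamma(\varphi_k)^{1/k}\in[0,1].$$
The essential spectrum $\Sp_e(C_\varphi)$ is the set of $\lambda$ such that $C_\varphi-\lambda$ is not Fredholm.

\begin{theorem}\label{thm:main}
Let $X=\mathcal H^p$, $1\leq p<\infty$, or $X=\mathcal A_\alpha$, $\alpha>-1$. Let $\varphi\in\Gu$ and assume that $\varphi$ is not a vertical translation $s+i\tau$. Then, on $X$,
$$\Sp_e(C_\varphi)=\{\lambda\in\CC:\ |\lambda|\leq\rho\}$$
and
$$\Sp(C_\varphi)=\{\lambda\in\CC:\ |\lambda|\leq\rho\}\cup
\begin{cases}\{n^{-c_1}:\ n\geq1\}&\text{if }c_0=1,\\ \{1\}&\text{if }c_0\geq2.\end{cases}$$
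If $0<|\lambda|<\rho$, the range of $C_\varphi-\lambda$ has infinite codimension. The points of the spectrum with $|\lambda|>\rho$ are algebraically simple eigenvalues.
\end{theorem}

In particular $\rho$ is the essential spectral radius. A vertical translation induces a surjective isometry with eigenvalues $n^{-i\tau}$, whose spectrum is the unit circle if $\tau\neq0$. Thus Theorem \ref{thm:main} and \cite{Bay03} together describe the spectrum of every bounded composition operator on $\mathcal H^2$.

For self-maps of the unit disc with an interior fixed point, spectra of this shape were found by Kamowitz \cite{Kam75} for symbols analytic across the circle, and by Cowen and MacCluer \cite{CM94} for univalent symbols; see \cite{GGL09} for algebras of bounded functions in infinite dimension. From these works we borrow the idea that orbits are interpolating sequences. Their arguments test the adjoint on point evaluations along an orbit. This is not possible here, because point evaluations are bounded on $X$ only in $\CC_{1/2}$, whereas $\rho$ depends on the behaviour of $\varphi$ near the imaginary axis. We shall instead apply the resolvent series $\sum_j\lambda^{-j}C_\varphi^j$ to a square-summable family of modulations of a given function $f$, and recover the single term $C_\varphi^kf$ point by point. An average over many primes removes the finite-dimensional obstruction allowed by the Fredholm property.

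For a general symbol, Theorem \ref{thm:main} reduces the spectrum to the number $\rho$, for which we do not have a closed formula. When $\psi$ is supported on finitely many primes $q_1,\dots,q_d$, meaning that $\psi(s)=\Psi(q_1^{-s},\dots,q_d^{-s})$, we give one in Theorem \ref{thm:finite}. It becomes completely explicit when $\Psi$ is a polynomial. In that case, let
$$Z=\{\chi\in\TT^d:\ \re\Psi(\chi)=0\}$$
and, for $\chi\in Z$,
$$\Phi(\chi)=\big(\chi_j^{c_0}q_j^{-\Psi(\chi)}\big)_{1\leq j\leq d}\in\TT^d,\qquad \varphi'(\chi)=c_0-\sum_{j=1}^d\chi_j\,\partial_j\Psi(\chi)\log q_j.$$
We shall see that $\varphi'(\chi)$ is real and at least $c_0$. Consider the transfer operator
$$\mathcal Lu(\xi)=c_0^{1-d}\sum_{\chi\in Z,\ \Phi(\chi)=\xi}\frac{u(\chi)}{\varphi'(\chi)^{2+\alpha}},\qquad \xi\in\TT^d,$$
acting on the bounded functions on $\TT^d$ with the supremum norm.

\begin{theorem}\label{thm:poly}
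Let $\varphi=c_0s+\psi\in\Gu$, where $\psi$ is a Dirichlet polynomial. Then $\rho_X(\varphi)^p$ is the spectral radius of $\mathcal L$:
$$\rho_X(\varphi)^p=\lim_{k\to+\infty}\|\mathcal L^k1\|_\infty^{1/k}.$$
\end{theorem}

For instance, let $\varphi(s)=c_0s+\sum_{j=1}^da_j(1-q_j^{-s})$ with all $a_j>0$. Then $Z$ is reduced to the fixed point $(1,\dots,1)$, and the essential spectrum of $C_\varphi$ on $\mathcal H^p$ is the disc of radius
$$\Big(c_0^{d-1}\Big(c_0+\sum_{j=1}^da_j\log q_j\Big)\Big)^{-1/p}.$$
The inner bracket is the angular derivative of $\varphi$ at $0$, which one expects from the theory in the disc. The factor $c_0^{d-1}$ shows that the spectrum also detects the number of primes.

\subsection{Background material}

We refer to \cite{QQ20} for the general theory. We identify $\TT^\infty$, equipped with its Haar measure $m$, with the completely multiplicative unimodular functions $\chi$, and we put $\kappa_v(n)=n^{-iv}$ for $v\in\RR$. The vertical limits of $f$ are $f_\chi(s)=\sum_na_n\chi(n)n^{-s}$, and $\|f\|_p^p=\int|f_\chi(0)|^pdm(\chi)$ for a Dirichlet polynomial. The letter $q$ always denotes a prime.

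It is convenient to gather all vertical limits on the space $\Omega=\TT^\infty\times(0,+\infty)$. For $x=(\chi,\sigma)$ and $w=u+iv$ we write
$$h(x)=\sigma,\qquad e_n(x)=\chi(n)n^{-\sigma},\qquad x+w=(\chi\kappa_v,\sigma+u).$$
The maps $s\mapsto(\chi,0)+s$, $s\in\CC_0$, are the \emph{leaves} of $\Omega$. Each of them is dense, by Kronecker's theorem. Let $\mathcal D$ be the set of Dirichlet series which converge uniformly in every $\CC_\veps$, $\veps>0$. By Bohr's theorem, a somewhere convergent Dirichlet series belongs to $\mathcal D$ as soon as it has a bounded analytic extension to each of these half-planes. We regard $f\in\mathcal D$ as the continuous function $f(\chi,\sigma)=f_\chi(\sigma)$ on $\Omega$.

For $\varphi\in\Gu$, put $\varphi_\chi=c_0s+\psi_\chi$ and define $\Phi:\Omega\to\Omega$ by
$$\Phi\big((\chi,0)+s\big)=(\chi^{c_0},0)+\varphi_\chi(s).$$
Then $h\circ\Phi\geq h$, the map associated with $\varphi_k$ is $\Phi^k$, and for $f\in\mathcal D$ we have on $\Omega$
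$$C_\varphi f=f\circ\Phi,\qquad (C_\varphi f)'=(f'\circ\Phi)\,\varphi'.$$

Let $\tau_yf(s)=f(s+y)$. We will use the following standard facts.
\begin{itemize}
\item[{\bf (F1)}] $\|\tau_yf\|\leq N^{-y}\|f\|$ for $f\in X_N$ and $y\geq0$. For $\mathcal H^p$, this is the Poisson formula for $N^sf_\chi(s)$. Hence the primitive $\mathcal If=-\int_0^{+\infty}\tau_yf\,dy$ defines a bounded operator on $X_2$.
\item[{\bf (F2)}] $|f_\chi(s)|+|f_\chi'(s)|\lesssim\|f\|$ if $\re s\geq1$. Moreover $\|\tau_yf'\|_p\lesssim y^{-(3+\alpha)/2}\|f\|$ for $0<y\leq1$, by Cauchy's formula for $\mathcal H^p$ and by comparing coefficients for $\mathcal A_\alpha$.
\item[{\bf (F3)}] $\|\tau_yf\|_{4^yp}\leq\|f\|_p$ for $y\geq0$. This is Weissler's inequality \cite{Wei80}, applied in each variable as in \cite{Bay02}.
\item[{\bf (F4)}] If $f\in\mathcal H^p$ has no constant term, then $\|f\|_p^p\asymp\int_\Omega|f|^{p-2}|f'|^2\sigma\,d\sigma dm$ (see \cite{BQS16}).
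\item[{\bf (F5)}] Let $V$ be bounded and continuous on $\Omega$ and harmonic on the leaves, and let $V^*(\chi)=\sup_\sigma|V(\chi,\sigma)|$. Then $\int V(\chi,\sigma)dm(\chi)$ does not depend on $\sigma$, and $\|V^*\|_r\leq C_r\sup_\sigma\|V(\cdot,\sigma)\|_r$ for $1<r<\infty$. This follows from the Poisson formula and the ergodic maximal theorem for the flow $\chi\mapsto\chi\kappa_v$.
\end{itemize}

\section{On square functions and orbits}

We begin with three integral estimates, whose constants depend only on $X$. For a measurable function $\Gamma$ on $\Omega$, define the mixed norm
$$[\Gamma]=\left(\int_{\TT^\infty}\Big(\int_0^{+\infty}|\Gamma(\chi,\sigma)|^2\sigma^{2+\alpha}d\sigma\Big)^{p/2}dm(\chi)\right)^{1/p}.$$
The first estimate is a transfer of the Littlewood-Paley theorem.

\begin{proposition}\label{prop:LP}
If $f\in X_2\cap\mathcal D$, then $\|f\|\asymp[f']$. More generally, for finitely many $f_i\in X_2\cap\mathcal D$ and independent random signs $\epsilon_i$,
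$$\mathbb E\Big\|\sum_i\epsilon_if_i\Big\|^p\asymp\Big[\Big(\sum_i|f_i'|^2\Big)^{1/2}\Big]^p.$$
\end{proposition}
\begin{proof}
The second assertion follows from the first one and the Kahane-Khintchine inequality in $L^2(\sigma^{2+\alpha}d\sigma)$. For $\mathcal A_\alpha$, the first one is Parseval's formula. For $\mathcal H^p$, we start from the classical estimate
$$\int_\RR|F(it)|^pdt\asymp\int_\RR\Big(\int_0^{+\infty}|F'(\sigma+it)|^2\sigma\,d\sigma\Big)^{p/2}dt,\qquad F\in H^p(\CC_0),$$
which holds for all $0<p<\infty$ (see \cite{FS72}). Let $f\in X_2$ be a Dirichlet polynomial and $b(s)=(1+s)^{-2}$. We apply this estimate to $F(s)=f_\chi(s)b(s/L)$, put $t=Lv$ and integrate over $\chi$. By the rotation invariance of $m$, the quantity $\|f\|_p^p\int_\RR|b(iv)|^pdv$ is comparable to
$$\int_\RR\int_{\TT^\infty}\Big(\int_0^{+\infty}\big|f_\chi'(\sigma)b(\tfrac\sigma L+iv)+\tfrac1Lf_\chi(\sigma)b'(\tfrac\sigma L+iv)\big|^2\sigma\,d\sigma\Big)^{p/2}dm\,dv.$$
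As $L\to+\infty$, this tends to $[f']^p\int_\RR|b(iv)|^pdv$ by dominated convergence. For a general $f\in X_2\cap\mathcal D$, we get the result for $\tau_yf$ by taking partial sums, and we let $y\to0$ using monotone convergence.
\end{proof}

The Nevanlinna counting function $\mathcal N_\varphi(w)=\sum_{\varphi(s)=w}\re s$ of a symbol $\varphi\in\Gu$ satisfies the Littlewood inequality $\mathcal N_\varphi(w)\leq\re w/c_0$ (see \cite{Bay03}). We combine it with the change of variables of \cite{Bay21} and an averaging argument of \cite{Kou}.

\begin{proposition}\label{prop:change}
Let $\varphi\in\Gu$ and let $F\geq0$ be measurable on $\Omega$. Then
\begin{equation}\label{eq:change1}
\int_\Omega(F\circ\Phi)|\varphi'|^2\sigma\,d\sigma dm=c_0\int_\Omega F(\chi^{c_0},u)\,\mathcal N_{\varphi_\chi}(u)\,du\,dm(\chi).
\end{equation}
Consequently,
\begin{equation}\label{eq:change2}
\int_\Omega(F\circ\Phi)|\varphi'|^2\sigma^{2+\alpha}d\sigma dm\leq\int_\Omega F\,\sigma^{2+\alpha}d\sigma dm.
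\end{equation}
\end{proposition}
\begin{proof}
On the left of \eqref{eq:change1} we replace $\chi$ by $\chi\kappa_t$, integrate over $0<t<1$ and substitute $u+iv=\varphi_\chi(\sigma+it)$. This gives
$$\int_{\TT^\infty}\int_\RR\int_0^{+\infty}F(\chi^{c_0}\kappa_v,u)\sum_{\substack{\varphi_\chi(s)=u+iv\\0<\im s<1}}\re s\ du\,dv\,dm(\chi).$$
Write $v=c_0r$ and $\chi'=\chi\kappa_r$. Then $\chi^{c_0}\kappa_v=(\chi')^{c_0}$, and the inner sum is the sum of $\re s'$ over the solutions of $\varphi_{\chi'}(s')=u$ with $0<\im s'+r<1$. Taking $\chi'$ as a new variable and integrating first over $r$, we get \eqref{eq:change1}. Since $\chi\mapsto\chi^{c_0}$ preserves $m$, the Littlewood inequality yields \eqref{eq:change2} for $\alpha=-1$. The general case follows by applying this to $Fh^{1+\alpha}$, because $h\leq h\circ\Phi$.
\end{proof}

For a Dirichlet polynomial $f$ and $x\in\Omega$, let
$$Ef(x)=\Big(\int_{|\zeta|<1/2}|f'(x+h(x)\zeta)|^2dA(\zeta)\Big)^{1/2},$$
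where $dA$ is the area measure. By Cauchy's estimates,
\begin{equation}\label{eq:cauchy}
|f'(x)-f'(x+y)|\lesssim\frac y{h(x)}Ef(x),\qquad 0<y\leq h(x)/4.
\end{equation}
The next proposition says that an error of this type remains small after composition, uniformly with respect to the symbol.

\begin{proposition}\label{prop:error}
Let $\varphi\in\Gu$ and let $f\in X_2$ be a Dirichlet polynomial with $\|f\|=1$. Assume that $\eta>0$ and that a measurable function $\Gamma\geq0$ satisfies
$$|(C_\varphi f)'|\leq\Gamma+\eta\,(Ef\circ\Phi)|\varphi'|\quad\text{on }\Omega.$$
Then $\|C_\varphi f\|\lesssim[\Gamma]+\eta+\eta^{2/p}$.
\end{proposition}
\begin{proof}
Put $g=C_\varphi f$ and $\Delta=(Ef\circ\Phi)|\varphi'|$. For fixed $|\zeta|<1/2$, the map $x\mapsto x+h(x)\zeta$ multiplies the measure $d\sigma dm$ by $1+\re\zeta$. Hence, if $W>0$ satisfies $W(x+h(x)\zeta)\asymp W(x)$ for $|\zeta|<1/2$, then
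\begin{equation}\label{eq:fubini}
\int_\Omega(Ef)^2W\sigma^{2+\alpha}d\sigma dm\lesssim\int_\Omega|f'|^2W\sigma^{2+\alpha}d\sigma dm.
\end{equation}
If $p=2$, we take $W=1$ and \eqref{eq:change2} gives $[\Delta]\lesssim1$. Proposition \ref{prop:LP} then concludes.

Assume now that $X=\mathcal H^p$. For $F$ continuous on $\TT^\infty$, let
$$PF(\chi,\sigma)=\frac1\pi\int_\RR F(\chi\kappa_t)\frac{\sigma\,dt}{\sigma^2+t^2}.$$
This function tends uniformly to $\int F\,dm$ as $\sigma\to+\infty$, as one checks on trigonometric polynomials. Let $U=P(|f|^{p/2})$, where $f$ is taken at $\sigma=0$. Then $U$ is positive and harmonic on the leaves, $|f|^{p/2}\leq U$ and $U^2\leq P(|f|^p)$. By (F5), the integral of $P(|f|^p)\circ\Phi(\cdot,\sigma)$ does not depend on $\sigma$. Letting $\sigma\to+\infty$, we see that it equals $1$. Using (F5) again,
\begin{equation}\label{eq:max}
\|(U\circ\Phi)^*\|_2\lesssim1\quad\text{and likewise}\quad\|U^*\|_2\lesssim1.
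\end{equation}
Let $W=U^{2-4/p}$. We have $\int_\Omega|f'|^2W\sigma\,d\sigma dm\lesssim1$. For $p<2$ this follows from $W\leq|f|^{p-2}$ and (F4). For $p>2$, H\"older's inequality bounds the integral by $\|U^*\|_2^{2-4/p}[f']^2$. Harnack's inequality allows us to apply \eqref{eq:fubini} to $W$, and \eqref{eq:change2} then gives
\begin{equation}\label{eq:weighted}
\int_\Omega\Delta^2\,(W\circ\Phi)\,\sigma\,d\sigma dm\lesssim1.
\end{equation}
If $p<2$, then by H\"older's inequality, \eqref{eq:max} and \eqref{eq:weighted},
$$[\Delta]^p\leq\int_{\TT^\infty}\big((U\circ\Phi)^*\big)^{2-p}\Big(\int_0^{+\infty}\Delta^2(W\circ\Phi)\sigma\,d\sigma\Big)^{p/2}dm\lesssim1,$$
and we conclude as for $p=2$. If $p>2$, then $|g|^{p-2}\leq W\circ\Phi$, so that (F4), \eqref{eq:weighted} and (F5) give
$$\|g\|^p\lesssim\int_\Omega|g|^{p-2}\Gamma^2\sigma\,d\sigma dm+\eta^2\leq\|g^*\|_p^{p-2}[\Gamma]^2+\eta^2\lesssim\|g\|^{p-2}[\Gamma]^2+\eta^2.$$
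Therefore $\|g\|\lesssim[\Gamma]+\eta^{2/p}$.
\end{proof}

We turn to the orbits of $\Phi$. Given $x\in\Omega$, we always write $x_j=\Phi^j(x)$ and $\sigma_j=h(x_j)$. The Schwarz-Pick lemma on the leaves and the chain rule give
\begin{equation}\label{eq:pick}
|\varphi_j'(x)|\leq\frac{\sigma_j}{\sigma_k}|\varphi_k'(x)|,\qquad j\geq k.
\end{equation}

\begin{proposition}\label{prop:orbit}
Assume that $\varphi\in\Gu$ is not a vertical translation. There exists $a>0$ such that, for every orbit,
\begin{equation}\label{eq:drift}
\sigma_{j+1}\geq\sigma_j+a\min(\sigma_j,1).
\end{equation}
Moreover, if $0<|\lambda|<1$, there exist an integer $N_0\geq2$ and $A,C>0$ such that, for every orbit and every $j\geq0$,
\begin{equation}\label{eq:orbit}
|\lambda|^{-j}(1+\sigma_j)N_0^{-\sigma_j}\leq C2^{-j}\min(\sigma_0,1)^{-A}.
\end{equation}
\end{proposition}
\begin{proof}
If $c_0\geq2$, then \eqref{eq:drift} holds with $a=1$. If $c_0=1$, then $\re c_1>0$, since it is the integral of the continuous function $\re\psi(\cdot,1)$, which is non-negative and not identically zero. Choose $b\geq1$ such that $\re\psi\geq\re c_1/2$ on $\{h\geq b\}$. For $\sigma\leq b$, Harnack's inequality gives $\re\psi(\chi,\sigma)\geq(\sigma/b)\re\psi(\chi,b)$. Thus $a=\re c_1/(2b)$ works.

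By \eqref{eq:drift}, at most $1+\log^+(1/\sigma_0)/\log(1+a)$ indices satisfy $\sigma_j\leq1$, and afterwards $\sigma_j$ increases by at least $a$ at each step. Hence
$$j\leq1+\frac{\log^+(1/\sigma_0)}{\log(1+a)}+\frac{\sigma_j}a.$$
With $M=2/|\lambda|$ and $A=\log M/\log(1+a)$, we get $M^j\leq M\min(\sigma_0,1)^{-A}M^{\sigma_j/a}$. Any $N_0\geq eM^{1/a}$ then satisfies \eqref{eq:orbit}.
\end{proof}

Inequality \eqref{eq:drift} implies that the single coordinate $e_2$ separates the points of an orbit near the boundary. That exponential sequences are interpolating is classical. We need some control on the coefficients of the interpolating function.

\begin{proposition}\label{prop:interp}
Let $0<\sigma_0<\dots<\sigma_J\leq1$ satisfy $\sigma_{j+1}\geq(1+a)\sigma_j$, let $z_j\in\DD$ with $|z_j|=2^{-\sigma_j}$ and let $0\leq k\leq J$. There exists $B(z)=\sum_{l\geq1}b_lz^l$, holomorphic near $\overline\DD$, such that $B(z_k)=1$, $B(z_j)=0$ for $j\neq k$, and
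$$|B(z)|\lesssim|z|^{1/\sigma_k}\ \text{ on }\overline\DD,\qquad\sum_{l\geq1}l^{1-\veps}|b_l|^2\lesssim(k+1)\sigma_k^\veps\ \text{ for }0<\veps<1.$$
The constants depend only on $a$.
\end{proposition}
\begin{proof}
Let $t_j=(1-|z_j|)/(1+|z_j|)=\tanh(\sigma_j\log\sqrt2)$. Then $t_j\asymp\sigma_j$. Since $x\tanh'(x)/\tanh(x)\geq1/2$ for $0<x\leq\log\sqrt2$, we also have $t_j\leq\omega t_{j+1}$ with $\omega=(1+a)^{-1/2}$. The pseudo-hyperbolic distance from $z_j$ to $z_k$ is at least that from $|z_j|$ to $|z_k|$, which equals $|t_j-t_k|/(t_j+t_k)$. Thus the Blaschke product $\Pi$ with zeros $z_j$, $j\neq k$, satisfies
$$|\Pi(z_k)|\geq\prod_{i\geq1}\Big(\frac{1-\omega^i}{1+\omega^i}\Big)^2>0.$$
Let $n=\lceil1/\sigma_k\rceil$ and $K(z)=\frac1n\sum_{l=n}^{2n-1}(z/z_k)^l$. Since $|z_k|^{-2n}\leq16$, we have $|K(z)|\leq16|z|^n$ on $\overline\DD$ and $\|K\|_{H^2}^2\leq256/n$. We set $B=\Pi K/\Pi(z_k)$, and only the last estimate remains to be checked. Clearly $\sum_l|b_l|^2\lesssim\sigma_k$. Next, with the normalized measure on $\TT$,
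$$\sum_ll|b_l|^2=\int_\TT zB'\overline B=\frac1{|\Pi(z_k)|^2}\Big(\int_\TT zK'\overline K+\sum_{j\neq k}\int_\TT\frac{1-|z_j|^2}{|z-z_j|^2}|K|^2\Big).$$
The first integral is at most $2n\|K\|_{H^2}^2\lesssim1$. Each term with $j<k$ is at most $\|K\|_\infty^2$. A term with $j>k$ is at most $\|K\|_{H^2}^2/t_j\lesssim(1+a)^{k-j}$. Hence $\sum_ll|b_l|^2\lesssim k+1$, and H\"older's inequality ends the proof.
\end{proof}

Our last tool shows that multiplying by a typical $q^{-s}$ makes a function almost invisible to a fixed linear form. Additional primes were used for other purposes in \cite{BP22} and \cite{Kou}.

\begin{proposition}\label{prop:primes}
Let $\ell\in X^*$. There exists $C>0$ such that, for every Dirichlet polynomial $f$, every $B$ holomorphic near $\overline\DD$ and every $y\in(0,1]$,
$$\sum_q\big|\ell\big(\mathcal I(q^{-s}B(2^{-s})\tau_yf')\big)\big|^2\leq Cy^{-4-\alpha}\|B\|_{H^\infty(\DD)}^2\|f\|^2.$$
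\end{proposition}
\begin{proof}
By (F1) and the Hahn-Banach theorem, $\ell\circ\mathcal I$ is given on the functions of $\mathcal H^p$ without constant term by integration against some $\phi\in L^{p'}(\TT^\infty)$. Let $r_1=2^yp$ and $1/r_2=1/p-1/r_1$, so that $2\leq r_2\leq2p/y$. By (F3) and (F2),
$$\|\tau_yf'\|_{r_1}\leq\|\tau_{y/2}f'\|_p\lesssim y^{-(3+\alpha)/2}\|f\|.$$
Let $(u_q)$ be a finitely supported sequence with $\sum_q|u_q|^2=1$. The variables $\chi(q)$ are independent, so Khintchine's inequality gives $\|\sum_qu_qq^{-s}\|_{r_2}\lesssim\sqrt{r_2}$. By H\"older's inequality,
$$\Big|\sum_qu_q\,\ell\big(\mathcal I(q^{-s}B(2^{-s})\tau_yf')\big)\Big|\lesssim\|\phi\|_{p'}\|B\|_{H^\infty(\DD)}\,y^{-(3+\alpha)/2}\|f\|\,y^{-1/2}.$$
It remains to take the supremum over $(u_q)$.
\end{proof}

\section{Spectra of composition operators}

\subsection{The shape of the spectrum}

The core of Theorem \ref{thm:main} is the following statement.

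\begin{proposition}\label{prop:core}
Assume that $\varphi\in\Gu$ is not a vertical translation and let $0<|\lambda|<1$. If the range of $C_\varphi-\lambda$ has finite codimension in $X$, then $\rho\leq|\lambda|$.
\end{proposition}
\begin{proof}
We fix $\veps\in(0,1)$. In this proof, implied constants depend only on $X$, $\varphi$, $\lambda$ and $\veps$.

\smallskip
\noindent\emph{Step 1. The resolvent series.} Let $N_0$ and $A$ be given by Proposition \ref{prop:orbit}. Put $Y=X_{N_0}$ and $S=\mathrm{Id}-\lambda^{-1}C_\varphi$. If $F\in Y$, then $|F(s)|\lesssim N_0^{-\re s}\|F\|$ on $\CC_1$ by (F1) and (F2). By \eqref{eq:orbit}, $\lambda^{-j}F\circ\varphi_j$ tends to zero on $\CC_1$, whence
\begin{equation}\label{eq:neumann}
F=\sum_{j\geq0}\lambda^{-j}(SF)\circ\varphi_j\quad\text{on }\CC_1.
\end{equation}
In particular $S$ is injective on $Y$. The range $S(Y)$ has finite codimension in $Y$, so it is closed. By density it has a complement in $Y$ spanned by Dirichlet polynomials $v_1,\dots,v_r$ (possibly $r=0$). Thus there exist a bounded operator $R:Y\to Y$ and $\ell_1,\dots,\ell_r\in X^*$ such that
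$$SRg=g-\sum_{i=1}^r\ell_i(g)v_i,\qquad g\in Y.$$
Every Dirichlet polynomial in $Y$ is $O(N_0^{-h})$ on $\Omega$, and so is its derivative. Hence, if $g\in Y$ is a Dirichlet polynomial, \eqref{eq:orbit} shows that the series \eqref{eq:neumann} for $F=Rg$ converges uniformly on $\{h\geq\sigma\}$ for every $\sigma>0$. It follows that $Rg\in\mathcal D$ and, by density of the leaves, that \eqref{eq:neumann} holds on all of $\Omega$. Differentiating, we obtain
\begin{equation}\label{eq:resolvent}
\Lambda g=(Rg)'+\sum_{i=1}^r\ell_i(g)\Lambda v_i,\quad\text{where}\quad\Lambda g(x)=\sum_{j\geq0}\lambda^{-j}g'(x_j)\varphi_j'(x).
\end{equation}

\smallskip
\noindent\emph{Step 2. The test functions.} Let $k\geq1$, $\eta\in(0,1/4]$ and $N\geq N_0$. Let $f\in X_N$ be a Dirichlet polynomial with $\|f\|=1$. For $t\in\mathcal T=\{1,1/2,1/4,\dots\}$, let $Q_t$ be the set of primes not exceeding $2^{1/t}$. By Chebyshev's estimate, $|Q_t|\gtrsim t2^{1/t}$. For $t\in\mathcal T$, $q\in Q_t$ and $l\geq1$, we define a Dirichlet polynomial in $Y$ by
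$$g_{t,q,l}=\mathcal I\big(q^{-s}2^{-ls}\tau_{\eta t}f'\big),$$
and we set
$$H^2=\sum_{t\in\mathcal T}\frac1{|Q_t|}\sum_{q\in Q_t}\sum_{l\geq1}t^\veps l^{\veps-1}|(Rg_{t,q,l})'|^2.$$
Let $G$ be defined in the same way with $g_{t,q,l}$ in place of $Rg_{t,q,l}$. Since $R$ is bounded, the second part of Proposition \ref{prop:LP} and monotone convergence give $[H]\lesssim[G]$. Now $\sum_ll^{\veps-1}4^{-l\sigma}\lesssim\sigma^{-\veps}$ and $2+\alpha-\veps>0$, so that for every $\chi$
\begin{align*}
\int_0^{+\infty}G(\chi,\sigma)^2\sigma^{2+\alpha}d\sigma
&\lesssim\sum_{t\in\mathcal T}t^\veps\int_{\eta t}^{+\infty}|f'(\chi,u)|^2u^{2+\alpha-\veps}du\\
&\lesssim\eta^{-\veps}\int_0^{+\infty}|f'(\chi,u)|^2u^{2+\alpha}du.
\end{align*}
Therefore
\begin{equation}\label{eq:H}
[H]\lesssim\eta^{-\veps/2}.
\end{equation}
We also introduce $V=\sum_{j=0}^k|(C_\varphi^j2^{-s})'|$. Since $C_\varphi$ is a contraction, $[V]\lesssim k+1$.

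\smallskip
\noindent\emph{Step 3. Isolating the $k$-th term.} We claim that there exists $\delta\in(0,1)$, which may depend on $k$ and $\eta$ but not on $N$ or $f$, with the following property. If $x\in\Omega$ satisfies $\sigma_k<\delta$, and if $t\in\mathcal T$ is defined by $t\leq\sigma_k<2t$, then
\begin{equation}\label{eq:claim}
|f'(x_k+\eta t)\varphi_k'(x)|\lesssim\sqrt{k+1}\,|\lambda|^kH(x)+\frac\eta{k+1}V(x).
\end{equation}

We first require that $2^{1/(2\delta)}\geq N_0$. Fix such a point $x$. For $j\leq k$ we have $\sigma_j\leq1$, hence $\sum_{j\leq k}|\varphi_j'(x)|\lesssim V(x)$. For $j\geq k$ we use \eqref{eq:pick}, together with \eqref{eq:orbit} for the orbit of $x_k$. This gives
\begin{equation}\label{eq:total}
\sum_{j\geq0}|\lambda|^{k-j}N_0^{-\sigma_j}|\varphi_j'(x)|\lesssim\sigma_k^{-A-1}V(x).
\end{equation}
In particular,
\begin{equation}\label{eq:vi}
|\lambda|^k|\Lambda v_i(x)|\lesssim\sigma_k^{-A-1}V(x),\qquad1\leq i\leq r.
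\end{equation}

Let $J\geq k$ be the last index such that $\sigma_J\leq1$, and let $z_j=e_2(x_j)$ for $j\geq0$. By \eqref{eq:drift}, we may apply Proposition \ref{prop:interp} to $z_0,\dots,z_J$. Let $B=\sum_lb_lz^l$ be the resulting function. For $q\in Q_t$, all the series being absolutely convergent,
\begin{equation}\label{eq:sum}
\lambda^k\sum_{l\geq1}b_l\Lambda g_{t,q,l}(x)=\sum_{j\geq0}\lambda^{k-j}B(z_j)e_q(x_j)f'(x_j+\eta t)\varphi_j'(x).
\end{equation}
Among the indices $j\leq J$, only $j=k$ contributes to the right-hand side, and $|e_q(x_k)|\geq2^{-\sigma_k/t}\geq1/4$. For $j>J$, we have $|f'(x_j+\eta t)|\lesssim1$ by (F2), and
$$|B(z_j)|\lesssim2^{-\sigma_j/\sigma_k}\leq2^{-1/(2\sigma_k)}N_0^{-\sigma_j}.$$
The sum of these terms is therefore controlled by \eqref{eq:total}. On the left-hand side of \eqref{eq:sum} we use \eqref{eq:resolvent} and \eqref{eq:vi}. Writing
$$a_{i,q}=\sum_{l\geq1}b_l\ell_i(g_{t,q,l})=\ell_i\big(\mathcal I(q^{-s}B(2^{-s})\tau_{\eta t}f')\big),$$
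we find, for every $q\in Q_t$,
\begin{align*}
|f'(x_k+\eta t)\varphi_k'(x)|\lesssim{}&|\lambda|^k\sum_{l\geq1}|b_l|\,|(Rg_{t,q,l})'(x)|\\
&+\sigma_k^{-A-1}\Big(2^{-1/(2\sigma_k)}+\sum_{i=1}^r|a_{i,q}|\Big)V(x).
\end{align*}
We now take the quadratic mean over $q\in Q_t$. By the Cauchy-Schwarz inequality and Proposition \ref{prop:interp}, the first term contributes $O(\sqrt{k+1}\,|\lambda|^kH(x))$. By Proposition \ref{prop:primes}, the second one contributes at most a constant times
$$t^{-A-1}\Big(2^{-1/(4t)}+(\eta t)^{-2-\alpha/2}\,t^{-1/2}\,2^{-1/(2t)}\Big)V(x).$$
The factor in front of $V(x)$ tends to zero with $t$. It is at most $\eta/(k+1)$ for $t<\delta$ if $\delta$ is small enough, which proves \eqref{eq:claim}.

\smallskip
\noindent\emph{Step 4. Conclusion.} We apply \eqref{eq:cauchy} at the point $x_k$, with $y=\eta t$ if $\sigma_k<\delta$ and with $y=\eta\delta$ otherwise. In both cases $y\leq\eta\sigma_k$. Together with \eqref{eq:claim}, this shows that on the whole of $\Omega$
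\begin{align*}
|(C_\varphi^kf)'|\lesssim{}&\sqrt{k+1}\,|\lambda|^kH+\frac\eta{k+1}V+|(C_\varphi^k\tau_{\eta\delta}f)'|\\
&+\eta\,(Ef\circ\Phi^k)|\varphi_k'|.
\end{align*}
Proposition \ref{prop:error} for the symbol $\varphi_k$, combined with \eqref{eq:H} and (F1), gives
$$\|C_\varphi^kf\|\lesssim\sqrt{k+1}\,|\lambda|^k\eta^{-\veps/2}+N^{-\eta\delta}+\eta+\eta^{2/p}.$$
We take the supremum over $f$ and let $N\to+\infty$. For $k$ large we may choose $\eta=|\lambda|^{pk}$, and we get
$$\gamma(\varphi_k)\lesssim\sqrt{k+1}\,|\lambda|^{k(1-\veps p/2)}.$$
Hence $\rho\leq|\lambda|^{1-\veps p/2}$, and it remains to let $\veps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $|\lambda|>\rho$. There exists $k$ such that $\|C_\varphi^k|_{X_N}\|<|\lambda|^k$ for all large $N$. For these $N$, the operator $C_\varphi-\lambda$ is invertible on $X_N$. It is therefore Fredholm of index zero on $X$, and it is invertible if and only if the operator that it induces on $X/X_N$ is invertible. Since
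$$C_\varphi(n^{-s})=n^{-c_1}n^{-c_0s}+\text{terms of larger index},$$
the matrix of $C_\varphi$ on $X/X_N$ is triangular. Its diagonal is $(n^{-c_1})_{n<N}$ if $c_0=1$, and $(1,0,\dots,0)$ if $c_0\geq2$. This determines the spectrum outside the closed disc of radius $\rho$. The non-zero diagonal entries are distinct, because $\re c_1>0$ when $c_0=1$. As the generalized eigenspace of $\lambda$ meets $X_N$ trivially, it has dimension at most one.

If $0<|\lambda|<\rho$, the range of $C_\varphi-\lambda$ has infinite codimension by Proposition \ref{prop:core}, so that $\lambda\in\Sp_e(C_\varphi)$. The essential spectrum is closed and non-empty, and we have just seen that it is contained in $\{|\lambda|\leq\rho\}$. It is thus equal to this disc, also when $\rho=0$.
\end{proof}

\subsection{The radius of the essential spectrum}

In this subsection $\psi$ is supported on the primes $q_1,\dots,q_d$, where $d\geq1$. The same is then true for the iterates of $\varphi$. The map $\Phi$ induces a self-map of $\TT^d\times(0,+\infty)$, still denoted by $\Phi$. In the coordinates $\chi_j=\chi(q_j)=e^{-i\theta_j}$, and with $L=(\log q_1,\dots,\log q_d)$, it reads
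\begin{equation}\label{eq:coord}
\Phi(\theta,\sigma)=\big(c_0\theta+\im\psi(\theta,\sigma)L,\ c_0\sigma+\re\psi(\theta,\sigma)\big).
\end{equation}
By Fatou's theorem on the leaves, $\Phi(\chi,0)=\lim_{\sigma\to0}\Phi(\chi,\sigma)$ exists in $\TT^d\times[0,+\infty)$ for almost every $\chi$.

Let $\nu$ be the Dirac mass at $0$ if $X=\mathcal H^p$, and the probability measure proportional to $\sigma^\alpha e^{-2\sigma}d\sigma$ if $X=\mathcal A_\alpha$. In both cases $\|f\|^p=\int|f|^pdm\,d\nu$. Let $m_d$ be the Haar measure of $\TT^d$ and let $\mu_\varphi$ be the image of $m_d\otimes\nu$ under $\Phi$. We define
$$\mathcal B(\xi,\delta)=\{(\chi,\sigma):\ \max_j|\chi_j-\xi_j|<\delta,\ 0\leq\sigma<\delta\}$$
and
$$\beta(\varphi)=\limsup_{\delta\to0}\ \sup_{\xi\in\TT^d}\frac{\mu_\varphi(\mathcal B(\xi,\delta))}{\delta^{d+1+\alpha}}.$$

\begin{theorem}\label{thm:finite}
If $\varphi\in\Gu$ is supported on finitely many primes, then
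$$\rho_X(\varphi)^p=\lim_{k\to+\infty}\beta(\varphi_k)^{1/k}.$$
In particular, $\rho_{\mathcal H^p}(\varphi)=\rho_{\mathcal H^2}(\varphi)^{2/p}$ for $1\leq p<\infty$.
\end{theorem}

The last identity is the analogue of a result of Bourdon and Shapiro \cite{BS97} in the disc.

\begin{proof}
It suffices to show that $\gamma(\varphi)^p\asymp\beta(\varphi)$, with constants depending only on $X$ and on $q_1,\dots,q_d$. We follow the usual method of pull-back Carleson measures (see \cite{Mac85}).

Given $\xi$ and a small $\delta$, let $n=\lfloor c/\delta\rfloor$ and
$$f(s)=\prod_{j=1}^d\Big(\frac1n\sum_{l=n}^{2n-1}(\overline{\xi_j}q_j^{-s})^l\Big)^2.$$
If $c>0$ is small enough in terms of the primes, each term of these sums is within $1/2$ of $1$ on $\mathcal B(\xi,\delta)$, so that $|f|\geq4^{-d}$ there. Moreover $f\in X_{2^n}$ and $\|f\|_p^p\leq n^{-d}$, whence $\|f\|^p\lesssim\delta^{d+1+\alpha}$. Since $\|C_\varphi f\|^p=\int|f|^pd\mu_\varphi$, we get $\beta(\varphi)\lesssim\gamma(\varphi)^p$.

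Conversely, let $f\in X_N$ be a Dirichlet polynomial. We split a character as $(\chi,\chi'')$ with $\chi\in\TT^d$, and we put
$$u(\chi,\sigma)=\Big(\int|f(\chi,\chi'',\sigma)|^pdm(\chi'')\Big)^{1/2}.$$
For fixed $(\chi,\sigma)$, the action of $\Phi$ on $\chi''$ preserves the Haar measure. Thus $\|C_\varphi f\|^p=\int u^2d\mu_\varphi$, while $\|f\|^p=\int u^2dm_d\,d\nu$. Let $P_y$ be the product of the Poisson kernels of radii $q_j^{-y}$ on $\TT^d$. Then
\begin{equation}\label{eq:submean}
u(\cdot,\sigma)\leq P_{\sigma-\sigma'}*u(\cdot,\sigma'),\qquad0\leq\sigma'<\sigma.
\end{equation}
Indeed, replacing $\sigma$ by $\sigma'$ in the variables $\chi''$ can only increase $u$. What remains is the $p/2$-th power of the norm of an $L^p$-valued polynomial in $d$ variables, which is subharmonic in each of them.

Let $b>\beta(\varphi)$ and choose $\delta_0\in(0,1)$ such that $\mu_\varphi(\mathcal B(\xi,\delta))\leq b\delta^{d+1+\alpha}$ for all $\xi$ and all $\delta\leq\delta_0$. By \eqref{eq:submean} and (F1), we have $u^2\leq C(\delta_0)N^{-p\delta_0/4}\|f\|^p$ on $\{\sigma\geq\delta_0\}$. This region is thus negligible as $N\to+\infty$, and we are left with proving that
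\begin{equation}\label{eq:carleson}
\int_{\sigma<\delta_0}u^2d\mu_\varphi\lesssim b\|f\|^p.
\end{equation}
If $X=\mathcal H^p$, the restriction of $\mu_\varphi$ to $\{\sigma<\delta_0\}$ is a Carleson measure over $\TT^d$ with constant $O(b)$. By Carleson's lemma \cite[Chapter II]{Ste93}, the integral in \eqref{eq:carleson} is $O(b\|u^\sharp\|_2^2)$, where $u^\sharp$ is the non-tangential maximal function of $u$. By \eqref{eq:submean}, $u^\sharp$ is dominated by the composition of the $d$ one-variable Hardy-Littlewood maximal operators applied to $u(\cdot,0)$. This proves \eqref{eq:carleson}.

If $X=\mathcal A_\alpha$, let $\delta\leq\delta_0$. For $\delta/2\leq\sigma<\delta$, \eqref{eq:submean} gives $u^2(\cdot,\sigma)\lesssim P_\delta*u^2(\cdot,\delta/4)$. The kernel $P_\delta$ has integral $1$ and varies by a bounded factor on each cube of side $\delta$. Hence
$$\int_{\delta/2\leq\sigma<\delta}u^2d\mu_\varphi\lesssim b\delta^{1+\alpha}\|u(\cdot,\delta/4)\|_2^2\lesssim b\int_{\delta/8}^{\delta/4}\|u(\cdot,\sigma)\|_2^2\,d\nu(\sigma).$$
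Summing over $\delta=2^{-i}\delta_0$, $i\geq0$, we obtain \eqref{eq:carleson} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We only assume that $\psi$ extends to a $C^1$ function on $\TT^d\times[0,+\infty)$. This property passes to the iterates of $\varphi$. We identify $\TT^d$ with $\TT^d\times\{0\}$, which makes the present meaning of $\Phi$ and $\varphi'$ agree with that of the introduction. Note that $Z$ is exactly the set of points that $\Phi$ sends into $\TT^d$. By the chain rule, the transfer operator of $\varphi_k$ is then $\mathcal L^k$. In view of Theorem \ref{thm:finite}, it is enough to show that
\begin{equation}\label{eq:transfer}
\beta(\varphi)\asymp\|\mathcal L1\|_\infty,
\end{equation}
with constants depending only on $d$ and $\alpha$.

The Cauchy-Riemann equations on the leaves read $\partial_\sigma\psi=\psi'$ and $L\cdot\nabla_\theta\psi=i\psi'$. At a point $\chi\in Z$ the function $\re\psi$ attains its minimum, so that $\nabla_\theta\re\psi=0$ and $\partial_\sigma\re\psi\geq0$. It follows that $\psi'(\chi)=L\cdot\nabla_\theta\im\psi$ is real and non-negative. By \eqref{eq:coord}, the differential of $\Phi$ at $\chi$ is block diagonal. It multiplies $\sigma$ by $\varphi'(\chi)\geq c_0$, and it acts on $\theta$ by the matrix $c_0\mathrm{Id}+L(\nabla_\theta\im\psi)^T$, whose determinant is $c_0^{d-1}\varphi'(\chi)$. In particular it is invertible. By compactness, each $\xi\in\TT^d$ has finitely many preimages. Put $w(\chi)=c_0^{1-d}\varphi'(\chi)^{-2-\alpha}$.

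Let $\chi$ be a preimage of $\xi$. For small $\delta$, the set of points near $\chi$ which the linearization of $\Phi$ at $\chi$ sends into $\mathcal B(\xi,\delta/2)$ has diameter $O(\delta)$. It is therefore sent by $\Phi$ into $\mathcal B(\xi,\delta)$. Its measure for $m_d\otimes\nu$ is comparable to
$$\frac{\delta^d}{c_0^{d-1}\varphi'(\chi)}\Big(\frac\delta{\varphi'(\chi)}\Big)^{1+\alpha}=w(\chi)\delta^{d+1+\alpha}.$$
For distinct preimages these sets are eventually disjoint. Thus $\mathcal L1(\xi)\lesssim\beta(\varphi)$.

Conversely, take sequences $\delta_n\to0$ and $\xi_n\to\xi$ which realize $\beta(\varphi)$. Each preimage $\chi$ of $\xi$ has a neighbourhood with the following two properties. First, for each fixed $\sigma$, the angular part of $\Phi(\cdot,\sigma)$ is injective there, with Jacobian at least $c_0^{d-1}\varphi'(\chi)/2$. Second, $h\circ\Phi\geq\varphi'(\chi)\sigma/2$ there, because $h\circ\Phi(\cdot,0)\geq0$ and $\partial_\sigma(h\circ\Phi)$ is continuous. By Fubini's theorem, the part of $\Phi^{-1}(\mathcal B(\xi_n,\delta_n))$ lying in this neighbourhood has measure $O(w(\chi)\delta_n^{d+1+\alpha})$. By compactness, these neighbourhoods cover $\Phi^{-1}(\mathcal B(\xi_n,\delta_n))$ for large $n$. Hence $\beta(\varphi)\lesssim\mathcal L1(\xi)$, and \eqref{eq:transfer} is proved.
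\end{proof}

\begin{corollary}
Let $\varphi=c_0s+\psi\in\Gu$, where $\psi$ is a Dirichlet polynomial.
\begin{enumerate}
\item We have $\rho_X(\varphi)>0$ if and only if some forward orbit of $\Phi$ is contained in $Z$.
\item If $Z$ is finite, then
$$\rho_X(\varphi)^p=c_0^{1-d}\max_{\mathcal O}\Big(\prod_{\chi\in\mathcal O}\varphi'(\chi)\Big)^{-(2+\alpha)/|\mathcal O|},$$
where $\mathcal O$ runs over the periodic orbits of $\Phi$ contained in $Z$, and $\max\varnothing=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The terms of $\mathcal L^k1$ are indexed by the points of the compact set $Z_k$ of those $\chi$ for which $\chi,\dots,\Phi^{k-1}(\chi)$ belong to $Z$. If $\bigcap_kZ_k$ is empty, then some $Z_k$ is empty and $\mathcal L^k=0$. Otherwise $\|\mathcal L^k1\|_\infty\geq(\min_Zw)^k$. If $Z$ is finite, $\mathcal L^k1(\xi)$ is a sum of at most $|Z|$ products of values of $w$ along an orbit. For $k>|Z|$ each of these orbits enters a cycle within $|Z|$ steps, which gives the second assertion.
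\end{proof}

\subsection{Concluding remarks}

\begin{remark}
The counting function bounds the radius for an arbitrary $\varphi\in\Gu$:
$$\rho_{\mathcal H^p}(\varphi)^p\leq n(\varphi):=c_0\limsup_{\re w\to0}\frac{\mathcal N_\varphi(w)}{\re w},$$
preimages being counted with multiplicity. This is a spectral counterpart of the main theorem of \cite{Bay21}, which deals with the case $n(\varphi)=0$. Indeed, Hurwitz's theorem gives $\mathcal N_{\varphi_\chi}(u)\leq\sup_{\re w=u}\mathcal N_\varphi(w)$. For $f\in X_N$, we estimate $\|C_\varphi f\|^p$ by (F4) and by \eqref{eq:change1} with $F=|f|^{p-2}|f'|^2$. The part of the integral where $u\geq\delta$ is $O(\|\tau_{\delta/2}f\|^p)$, which is negligible as $N\to+\infty$. Hence $\gamma(\varphi)^p\leq C_p\,n(\varphi)$. Finally $n(\varphi_k)\leq n(\varphi)^k$, since $\mathcal N_{\varphi_{k+1}}(w)=\sum_{\varphi(s)=w}\mathcal N_{\varphi_k}(s)$ and $\re s\leq\re w$ in this sum.
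\end{remark}

\begin{remark}
The spectrum is very unstable under vertical perturbations of the symbol. Let $\varphi(s)=2s+2-2^{-s}-3^{-s}+i\tau$ and consider $C_\varphi$ on $\mathcal H^2$. If $\tau=0$, its spectrum is the union of $\{1\}$ and the closed disc of radius $(4+2\log6)^{-1/2}$. If $\tau\neq0$, the only point $(1,1)$ of $Z$ is sent to $(2^{-i\tau},3^{-i\tau})\neq(1,1)$, and the spectrum is $\{0,1\}$.
\end{remark}

\begin{question}
The constants in the proof of Theorem \ref{thm:finite} depend on the number of primes. Is there a geometric formula for $\rho_X(\varphi)$ when $\psi$ involves infinitely many primes? What is its value for $\varphi(s)=s+\sum_qa_q(1-q^{-s})$, where $a_q>0$ and $\sum_qa_q\log q<+\infty$?
\end{question}

\end{document}
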